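\documentclass[12pt]{article}

\usepackage{amssymb,latexsym,amsfonts,amsmath}
\newcommand{\Exp}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cT}{{\cal T}}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}

\title{On the minimal entropy production of non-Gaussian time series generated with hidden memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-Gaussian autoregressive process has a linear model with independent noise in only one time direction. Janzing showed that if a first-order process is the state of a one-dimensional system colliding linearly with independent particles, then the non-linearity of its backward conditional is a lower bound on the entropy production.

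We ask for the least entropy production of a non-Gaussian ARMA process when it is just one observable of an $n$-dimensional system. Without hidden variables, Janzing's bound is the exact optimum. Hidden variables can make the entropy production arbitrarily small, but never zero. Whatever the dimension of the particles, it is at least $c\rho^{2n}/n^2$, where $\rho$ is the decay factor of the slowest autoregressive mode. The exponent is optimal if the noise has finite Fisher information.

For one-dimensional particles we find the exact asymptotics of the optimum. For an AR(1) process with coefficient $\phi$ it is $\frac12(\kappa-\kappa^{-1})(1-\phi^2)\phi^{2n}$, where $\kappa$ is the standardized Fisher information of the noise.
\end{abstract}

\section{Unidirectional linearity and hidden variables}

A recorded signal often reveals the direction of time, and one would like to conclude that its source produces entropy. The difficulty is that a signal shows only a small part of its source. A quantitative conclusion should therefore hold for all mechanisms that could have generated it.

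The asymmetry considered here is that of non-Gaussian autoregressive moving average (ARMA) processes, whose noise is independent of the past, while no such model exists for the reversed series. This was proved by Peters et al.~\cite{Peters} and extended to vector processes by Bauer et al.~\cite{Bauer}. Janzing \cite{Janzing} linked it to thermodynamics. In his model, an $AR(1)$ process $(X_t)$ is the state of a system that collides with one fresh particle per time step. The collision is linear and preserves volume, and the entropy production $\sigma$ is the multi-information created per step. His main result is
\begin{equation}\label{old}
\sigma\geq D(P_{X_t,X_{t-1}}\|L)\,,
\end{equation}
where the right hand side is the relative entropy distance to the set $L$ of linear models from $X_t$ to $X_{t-1}$. The proof uses that $X_t$ is the only variable of the system that takes part in the collision.

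Hidden variables have been studied for other notions of entropy production. For the relative entropy between forward and reversed paths, one can minimize over hidden Markov models that fit the data \cite{Skinner,Ehrich}. The same notion has been analyzed for partially observed Gaussian systems \cite{Lucente1}, for linear systems with non-Gaussian forcing \cite{Lucente2}, and for autoregressive generative models \cite{Sagawa}. Closer to the present setting is the modularity dissipation of Boyd et al.~\cite{Boyd}, who show that the cost of generating a pattern depends on the choice of hidden states and can be avoided by suitable ones. Their generators are not restricted to be linear. For the linear collision model, we know of no quantitative result beyond (\ref{old}).

We treat ARMA processes of any order, and systems and particles of any dimension. Theorem~\ref{visible} records that (\ref{old}) is optimal when nothing is hidden. The main results are Theorem~\ref{general}, a lower bound that holds in the presence of hidden variables, and Theorem~\ref{sharp}, which gives the asymptotically exact optimum for the scalar particles of \cite{Janzing}.

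We first fix the class of processes. Throughout, $H$ is differential entropy, $I(\cdot:\cdot)$ is mutual information, and logarithms are natural. When applied to a time series, $z$ denotes the backward shift.

\begin{Definition}[non-Gaussian ARMA processes]${}$\\ \label{arma}
Let $\Phi(z)=1-\sum_{i=1}^p\phi_iz^i$ and $\Theta(z)=\sum_{j=0}^q\theta_jz^j$, with $\theta_0=1$, be coprime real polynomials of degrees $p\geq1$ and $q\geq0$. Assume that $\Phi$ has no zero with $|z|\leq1$. We consider
\[
X_t=\sum_{j\geq0}h_j\epsilon_{t-j}\,,\qquad h(z)=\sum_{j\geq0}h_jz^j:=\frac{\Theta(z)}{\Phi(z)}\,.
\]
The $\epsilon_t$ are i.i.d.\ copies of a non-Gaussian variable $\epsilon$ with mean zero, variance one, finite entropy, and $\Exp|\epsilon|^r<\infty$ for some $r>2$.
\end{Definition}

These assumptions are in force from now on. The noise will enter the results through its Fisher information
\begin{equation}\label{fisher}
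\kappa:=\sup_{f\in C_c^\infty(\R)}\left(2\,\Exp f'(\epsilon)-\Exp f(\epsilon)^2\right).
\end{equation}
If $\kappa$ is finite, the density of $\epsilon$ is $u^2$ for an absolutely continuous $u\geq 0$, and $\kappa=4\int u'^2$ is the usual Fisher information \cite{Huber}. Since $\epsilon$ is not Gaussian, the Cram\'er--Rao inequality is strict, so that $1<\kappa\leq\infty$. The coefficients will enter through the following quantities.

\begin{Definition}[decay factor and tail weight]${}$\\ \label{tail}
Set $\ell:=\max(p,q+1)$ and $\Lambda(z):=z^\ell\Phi(1/z)$. The decay factor $\rho\in(0,1)$ is the largest modulus of a zero of $\Lambda$. The tail weight $\delta_n$ is the sum of the squares of the Taylor coefficients of $\Lambda/\Phi$ with index greater than $n$.
\end{Definition}

For an $AR(1)$ process, $\Lambda/\Phi=(z-\phi)/(1-\phi z)$. Hence $\rho=|\phi|$ and $\delta_n=(1-\phi^2)\phi^{2n}$.

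To work with $\delta_n$, let $\cH$ be the Hardy space of power series with real square summable coefficients. Its norm $\|\cdot\|$ is the $\ell^2$ norm of the coefficients, which is also the $L^2$ norm on the unit circle. We call a real polynomial {\it stable} if its zeros lie in the open unit disc. For monic $Q$ of degree $n$ we write $Q^*(z):=z^nQ(1/z)$. In particular, $\Lambda^*=\Phi$. The following facts are standard.

\begin{Lemma}[all-pass filters]${}$\\ \label{allpass}
Let $Q$ be monic and stable of degree $n$, and let $b:=Q/Q^*=\sum_jb_jz^j$. Let $\Pi_Q$ be the orthogonal projection onto $\cK_Q:=(Q\cH)^\perp$. Then $\|b\|=1$, $\cK_Q=\{R/Q^*:\deg R<n\}$, and
\[
\|\Pi_Qz^k\|^2=\sum_{j>k}b_j^2\,,\qquad\sum_jj\,b_j^2=n\,.
\]
\end{Lemma}

\noindent
Proof: On the circle we have $|b|=1$. Hence the functions $z^jb$, $j\geq0$, form an orthonormal basis of $b\cH=Q\cH$. This space consists of the elements of $\cH$ that vanish at the zeros of $Q$ with multiplicity, so it has codimension $n$. If $\deg R<n$, then $(R/Q^*)\overline{z^jb}=z^{-n-j}R/\overline{Q^*}$ contains only negative powers of $z$ and has mean zero. This identifies $\cK_Q$. The projection of $z^k$ onto $Q\cH$ has squared norm $\sum_{j\leq k}b_j^2$, which gives the first formula. Its sum over $k\geq0$ is the trace $n$ of $\Pi_Q$, which gives the second. $\Box$

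\vspace{0.3cm}
Thus $\delta_n=\|\Pi_\Lambda z^n\|^2$. Let $\lambda$ be a zero of $\Lambda$ with $|\lambda|=\rho$. The function $\Pi_\Lambda z^n$ takes the value $\lambda^n$ at $\lambda$, so the Cauchy--Schwarz inequality gives $\delta_n\geq(1-\rho^2)\rho^{2n}$. As $\Lambda/\Phi$ is analytic for $|z|<1/\rho$, we obtain
\begin{equation}\label{rate}
\lim_{n\to\infty}\delta_n^{1/n}=\rho^2\,.
\end{equation}

Next we need to know how much entropy the noise gains in a filter. For a non-zero square summable sequence $a$, or the corresponding series in $z$, set
\[
F(a):=H\Big(\sum_ja_j\epsilon_{-j}\Big)-H(\epsilon)\,.
\]
We use the entropy power inequality in the following form; for the equality case see \cite{Carlen} or \cite[Theorem~1.3]{Fartass}.

\begin{Lemma}[entropy power inequality]${}$\\ \label{epi}
Let $V_1,\dots,V_k$ be independent with finite variances and entropies, and let $\sum_i\lambda_i^2=1$. Then $H(\sum_i\lambda_iV_i)\geq\sum_i\lambda_i^2H(V_i)$. If $k=2$ and $\lambda_1\lambda_2\neq0$, equality implies that $V_1$ and $V_2$ are Gaussian.
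\end{Lemma}

The inequality extends to infinite sums of centered variables with unit variance and bounded entropies. Indeed, dropping independent summands does not increase entropy, and the norm of the truncated coefficient sequence tends to one.

The next lemma concerns filters with one dominant coefficient. Expansions of this kind are known from channels with weak input \cite{Prelov} and from source separation \cite{Pham}. We give a proof because we let the law of the perturbation vary and impose no further regularity on the density.

\begin{Lemma}[entropy gain of weak perturbations]${}$\\ \label{local}
For each $i$, let $W_i$ be a linear combination of the $\epsilon_j$ with variance one, independent of $\epsilon$. If $0\neq\tau_i\to0$, then
\[
\frac{H(\epsilon+\tau_iW_i)-H(\epsilon)}{\tau_i^2}\longrightarrow\frac{\kappa}{2}\,,
\]
also for $\kappa=\infty$.
\end{Lemma}

\noindent
Proof: We drop the index $i$ and may take $\tau>0$. The numerator equals $J:=I(W:\epsilon+\tau W)$. The Marcinkiewicz--Zygmund inequality gives $\Exp|W|^r\leq C_r\Exp|\epsilon|^r$. Fix $r'\in(2,r)$. Then the variables $|W|^{r'}$ are uniformly integrable.

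For the lower bound we use $D(P\|P')\geq\Exp_Pg-\Exp_{P'}(e^g-1)$, valid for bounded $g$. Let $P$ be the joint law of $W$ and $Y:=\epsilon+\tau W$, and let $P'$ be the product of its marginals. Take $g=\tau\overline Wf(Y)$, where $f\in C_c^\infty$ and $\overline W$ is $W1_{\{|W|\leq M\}}$ minus its mean. Since $\Exp\overline W=0$ and $\Exp\overline W^2\leq1$, Taylor expansion yields
\[
J\geq\tau^2\Big(\Exp(\overline WW)\,\Exp f'(\epsilon)-\tfrac12\Exp f(\epsilon)^2\Big)-O(\tau^3)\,,
\]
with a constant depending only on $f$ and $M$. As $M\to\infty$, $\Exp(\overline WW)$ tends to one uniformly in $i$. By (\ref{fisher}), $\liminf J/\tau^2\geq\kappa/2$.

For the upper bound let $\kappa<\infty$. Put $V_y:=u(y-\tau W)$ and $\omega(x):=x^2\log x^2-x^2+1$. Then $J=\int j(y)\,dy$, where
\begin{equation}\label{ent}
j(y):=\Exp(V_y^2\log V_y^2)-\Exp V_y^2\,\log\Exp V_y^2=\inf_{v>0}v^2\,\Exp\,\omega(V_y/v)\,.
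\end{equation}
Since $\omega(1)=\omega'(1)=0$ and $\omega''(1)=4$, for each $\eta>0$ there is a $C_\eta$ with
\begin{equation}\label{omega}
\omega(x)\leq(2+\eta)(x-1)^2+C_\eta|x-1|^{r'}\qquad(x\geq0)\,.
\end{equation}
Let $d(y)$ be the $L^{r'}$ norm of the random variable $V_y-u(y)$. If $d(y)=0$, then $j(y)=0$. Otherwise choose $v=u(y)+d(y)$ in (\ref{ent}). Then $\|V_y-v\|_{r'}\leq2d(y)$ and $d(y)\leq v$, so (\ref{omega}) gives
\begin{equation}\label{dom}
j(y)\leq C\,d(y)^2\leq C'\tau^2\mu(y)^2\,,\qquad\mu(y):=\sup_{x\neq0}\frac{|u(y-x)-u(y)|}{|x|}\,.
\end{equation}
The function $\mu$ is bounded by the uncentered Hardy--Littlewood maximal function of $u'\in L^2$. Hence $\mu^2$ is integrable.

For almost every $y$, the derivative $u'(y)$ exists and $\mu(y)$ is finite. For such $y$, the variable $(V_y-u(y))/\tau+u'(y)W$ tends to zero in probability and is bounded by $2\mu(y)|W|$. It therefore tends to zero in $L^{r'}$. If $u(y)>0$, the choice $v=u(y)$ and (\ref{omega}) give $\limsup j(y)/\tau^2\leq2u'(y)^2$. If $u(y)=0$, then $u'(y)=0$ because $u\geq0$. In that case $d(y)=o(\tau)$, and the same bound follows from (\ref{dom}). Fatou's lemma with the majorant (\ref{dom}) now gives $\limsup J/\tau^2\leq2\int u'^2=\kappa/2$. $\Box$

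\vspace{0.3cm}
We also need that a small entropy gain forces one coefficient to dominate. The qualitative fact underlies Donoho's minimum entropy deconvolution \cite{Donoho}, and Artstein et al.~\cite{ABBN} give a quantitative version for noise with a spectral gap. The following version needs no gap.

\begin{Lemma}[entropy gain of arbitrary filters]${}$\\ \label{global}
There is a $\gamma>0$, depending only on the law of $\epsilon$, such that
\[
F(a)\geq\log\|a\|+\gamma\Big(1-\frac{\max_ja_j^2}{\|a\|^2}\Big)\qquad\hbox{for all }a\neq0\,.
\]
\end{Lemma}

\noindent
Proof: Consider
\[
f(\tau):=H\Big(\frac{\epsilon_1+\tau\epsilon_2}{\sqrt{1+\tau^2}}\Big)-H(\epsilon)=I(\epsilon_2:\epsilon_1+\tau\epsilon_2)-\tfrac12\log(1+\tau^2)\,.
\]
This function is positive for $\tau\neq0$ by Lemma~\ref{epi}. It is lower semicontinuous, since mutual information is lower semicontinuous under weak convergence. By Lemma~\ref{local}, $f(\tau)/\tau^2\to(\kappa-1)/2>0$ as $\tau\to0$. Hence
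\[
\gamma:=\tfrac12\inf_{0<|\tau|\leq1}f(\tau)/\tau^2>0\,.
\]
By scaling and relabeling we may assume $\|a\|=1$ and $|a_1|\geq|a_2|\geq\cdots$. Group the summands into consecutive pairs and omit the pairs that vanish. Lemma~\ref{epi}, applied to the normalized pairs, gives
\[
F(a)\geq\sum_i(a_{2i-1}^2+a_{2i}^2)\,f\Big(\frac{a_{2i}}{a_{2i-1}}\Big)\geq2\gamma\sum_ia_{2i}^2\geq\gamma\sum_{j\geq2}a_j^2\,.\quad\Box
\]

\section{Physical toy model with memory}

We keep the two ingredients of \cite{Janzing}, namely independent incoming particles and a linear collision that preserves volume. The system now has $n$ coordinates, of which only one linear combination is recorded.

\begin{Definition}[generators]${}$\\
A generator with memory $n$ and particle dimension $m$ is a dynamics
\[
\begin{pmatrix}S_t\\Y_t\end{pmatrix}=\Gamma\begin{pmatrix}S_{t-1}\\U_t\end{pmatrix},\qquad\Gamma=\begin{pmatrix}A&B\\C&E\end{pmatrix},\qquad|\det\Gamma|=1\,,
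\]
with system states $S_t\in\R^n$, incoming particles $U_t\in\R^m$ and outgoing particles $Y_t\in\R^m$, for $t\in\Z$. The $U_t$ are i.i.d.\ and centered, with finite second moments and finite entropy. The eigenvalues of $A$ lie in the open unit disc, and the stationary state $S_t=\sum_{j\geq0}A^jBU_{t-j}$ has finite entropy. It is a generator of $(X_t)$ if, for some $w\in\R^n$, the process $(w^TS_t)$ has the law of $(X_t)$.
\end{Definition}

For $n=m=1$ this is the stationary version of Janzing's model.\footnote{In \cite{Janzing} the system starts with the same distribution as the particles. In general this distribution is not stationary, so we use the stationary one instead.} The components of one particle may depend on each other. We identify $X_t$ with $w^TS_t$.

As in \cite{Janzing}, entropy production is the growth of the multi-information
\[
I(t):=H(S_t)+\sum_{i=1}^tH(Y_i)-H(S_t,Y_1,\dots,Y_t)\,.
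\]
Particles that have not yet collided are independent of the rest and do not contribute. Lemma~3 of \cite{Janzing} carries over as follows.

\begin{Lemma}[entropy production per collision]${}$\\ \label{production}
We have $I(t)=t\sigma$ with $\sigma:=H(Y_t)-H(U_t)=I(S_t:Y_t)$. Moreover, $I(S_t:Y_1,\dots,Y_t)\leq t\sigma$.
\end{Lemma}

\noindent
Proof: Conservation of volume gives $H(S_t,Y_1,\dots,Y_t)=H(S_0)+tH(U_1)$. By stationarity, $I(t)=t(H(Y_1)-H(U_1))$, and $I(1)=I(S_1:Y_1)$. The last claim follows from the subadditivity of entropy. $\Box$

\begin{Definition}[minimal entropy production]${}$\\
Let $\sigma_n$ be the infimum of $\sigma$ over all generators of $(X_t)$ with memory $n$, for any particle dimension and particle distribution. Let $\sigma_n^{(1)}\geq\sigma_n$ be the infimum over those with $m=1$.
\end{Definition}

We begin with the case where nothing is hidden. Let $L$ be the set of laws of pairs $(S,X)\in\R^p\times\R$ such that $X-a^TS$ is independent of $S$ for some $a\in\R^p$. Set $D(P\|L):=\inf_{P'\in L}D(P\|P')$.

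\begin{Theorem}[optimum without hidden variables]${}$\\ \label{visible}
Let $q=0$. The infimum of $\sigma$ over the generators with $S_t=(X_t,\dots,X_{t-p+1})$ equals $D(P_{S_t,X_{t-p}}\|L)$. In particular, for an $AR(1)$ process,
\[
\sigma_1=\sigma_1^{(1)}=D(P_{X_t,X_{t-1}}\|L)\,.
\]
\end{Theorem}

\noindent
Proof: The product law closest to a given joint law is the product of its marginals. Hence
\[
D(P_{S_t,X_{t-p}}\|L)=\inf_aI(S_t:X_{t-p}-a^TS_t)\,.
\]
The lower bound is Janzing's argument. Inverting $\Gamma$ shows that $X_{t-p}-a^TS_t$ is a function of $Y_t$ for some $a$, so its mutual information with $S_t$ is at most $\sigma$. Conversely, for any $a$ set $U_t:=\epsilon_t$ and $Y_t:=X_{t-p}-a^TS_t$. Both $(S_{t-1},U_t)$ and $(S_t,Y_t)$ arise from $(X_t,\dots,X_{t-p})$ by linear maps of determinant $\pm1$. The matrix $A$ is the companion matrix of $\Lambda$, and $H(S_t)\geq pH(\epsilon)$ by the chain rule. So this is a generator, and it has $\sigma=I(S_t:X_{t-p}-a^TS_t)$. Finally, for $n=1$ the state is always a multiple of $X_t$. $\Box$

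\vspace{0.3cm}
With hidden variables, inverting $\Gamma$ no longer gives a regression on observed values. What survives is a dimension count. Among $n+1$ observed quantities, some linear combination does not involve the present state and is thus a function of the outgoing particles alone. If $\sigma$ is small, this combination is almost independent of the future. We show that it cannot be too close to independent, using a quantitative form of the finite difference proof of the Darmois--Skitovich theorem \cite{KLR}.

\begin{Theorem}[lower bound for arbitrary generators]${}$\\ \label{general}
There is a $c>0$, depending only on $\Phi$, $\Theta$ and the law of $\epsilon$, such that
\[
\sigma_n\geq c\,\frac{\rho^{2n}}{n^2}\qquad\hbox{for all }n\geq1\,.
\]
\end{Theorem}

\noindent
Proof: Fix a generator with memory $n$. Set $T:=n+p+q$ and $\eta:=\sqrt{2T\sigma}$. We use three spaces of finite linear combinations. The space $\cV^+$ is spanned by the components of $S_0,U_1,U_2,\dots$, the space $\cV^-$ by those of $Y_{-T+1},\dots,Y_0$, and the space $\cV$ by the $X_t$ with $t\geq-T$. For $t\geq0$ we have $X_t\in\cV^+$. For $-T\leq t\leq0$, repeated application of $\Gamma^{-1}$ gives
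\begin{equation}\label{split}
X_t-a_t^TS_0\in\cV^-\qquad\hbox{for some }a_t\in\R^n\,.
\end{equation}
Hence $\cV\subset\cV^++\cV^-$.

{\it Step 1: approximate factorization.} Write $\chi(W):=\Exp e^{iW}$. The future inputs are independent of $(S_0,Y_{-T+1},\dots,Y_0)$. By Lemma~\ref{production}, any $W^+\in\cV^+$ and $W^-\in\cV^-$ therefore satisfy $I(W^+:W^-)\leq T\sigma$. Pinsker's inequality gives
\begin{equation}\label{pinsker}
|\chi(W^++W^-)-\chi(W^+)\chi(W^-)|\leq\eta\,.
\end{equation}
Let $W\in\cV$ and $V^\pm\in\cV^\pm$. Split $W=W^++W^-$ and apply (\ref{pinsker}) to each of the four factors below. The factorized terms cancel, so
\[
|\chi(W+V^++V^-)\chi(W)-\chi(W+V^+)\chi(W+V^-)|\leq4\eta\,.
\]
For centered variables of standard deviation at most $1/2$ we have $|\chi-1|\leq1/8$. There we let $\Psi$ be the principal logarithm of $\chi$, and we write $\Delta_V\Psi(W):=\Psi(W+V)-\Psi(W)$. If all four arguments above are in this range, both products lie within $1/4$ of $1$, where the logarithm has Lipschitz constant $4/3$. Thus
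\begin{equation}\label{second}
|\Delta_{V^+}\Delta_{V^-}\Psi(W)|\leq6\eta\,.
\end{equation}

{\it Step 2: a noise term shared by both sides.} Put $M_t:=\Phi(z)X_t=\Theta(z)\epsilon_t$. By (\ref{split}), some non-trivial combination $V$ of the $n+1$ variables $M_0,\dots,M_{-n}$ lies in $\cV^-$. It has the form $V=\sum_{j=0}^{n+q}v_j\epsilon_{-j}$, where $\sum_jv_jz^j$ is a non-zero multiple of $\Theta$. Normalize $V$ to variance one, and choose $k\leq n+q$ with
\begin{equation}\label{vk}
|v_k|\geq(n+q+1)^{-1/2}\,.
\end{equation}
Let $\lambda$ be a zero of $\Lambda$ of modulus $\rho$, and write $\Phi=(1-\lambda z)\Phi_1$. For $j\geq q$, the $j$-th coefficient of $\Phi_1h=\Theta/(1-\lambda z)$ is $\lambda^j\Theta(1/\lambda)$, and $\Theta(1/\lambda)\neq0$ by coprimality. This coefficient is also a fixed linear combination of $h_{j-p+1},\dots,h_j$. Taking $j=k+p+q$, we find a $t\geq0$ with
\begin{equation}\label{hk}
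|h_{t+k}|\geq c_1\rho^k\geq c_1\rho^{n+q}\,,
\end{equation}
where $c_1>0$ depends only on $\Phi$ and $\Theta$. The number $h_{t+k}$ is the coefficient of $\epsilon_{-k}$ in $X_t\in\cV^+$.

{\it Step 3: isolating this term.} The function $\psi(x):=\Psi(x\epsilon)$ is twice continuously differentiable on $[-1/2,1/2]$, and $\Psi(\sum_jw_j\epsilon_j)=\sum_j\psi(w_j)$ whenever $\sum_j w_j^2\leq1/4$. There are arbitrarily small $x,y$ with
\[
d:=\psi''(x+y)-\psi''(x)-\psi''(y)+\psi''(0)\neq0\,.
\]
Otherwise $\psi''$ would be affine near zero. By Marcinkiewicz's theorem, a characteristic function that equals the exponential of a polynomial near zero is Gaussian \cite{KLR}, which we have excluded.

Fix such $x,y$, so small that $W_1:=xM_{-k}$ and $W_2:=(y/\theta_q)M_{q-k}$ have standard deviation at most $1/8$. Both belong to $\cV$. The only noise term they share is $\epsilon_{-k}$, with coefficients $x$ and $y$. Take $V^+:=\xi X_t$ and $V^-:=\xi V$, with $\xi>0$ so small that these also have standard deviation at most $1/8$. In the fourfold difference, the contribution of every other noise term is removed by $\Delta_{W_1}$ or by $\Delta_{W_2}$. With $g:=\Delta_x\Delta_y\psi$ we get
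\[
\Delta_{W_1}\Delta_{W_2}\Delta_{V^+}\Delta_{V^-}\Psi(0)=\int_0^{\xi h_{t+k}}\!\!\int_0^{\xi v_k}g''(s+s')\,ds'\,ds\,.
\]
By (\ref{second}), the left hand side has modulus at most $24\eta$. Since $g''(0)=d$, we can decrease $\xi$ so that $|g''(s)-d|\leq|d|/2$ for $|s|\leq\xi(1+\|h\|)$. The numbers $x,y,d,\xi$ depend neither on $n$ nor on the generator. Using (\ref{vk}) and (\ref{hk}),
\[
24\sqrt{2(n+p+q)\,\sigma}\geq\frac{|d|}{2}\,\xi^2\,\frac{c_1\rho^{n+q}}{\sqrt{n+q+1}}\,.
\]
Squaring proves the claim. $\Box$

\vspace{0.3cm}
To see that the exponent is correct, and to find the constant, we turn to scalar particles. Here all generators can be classified. The proof includes the known uniqueness of non-Gaussian moving average representations \cite{Cheng}, which we obtain by Donoho's entropy argument \cite{Donoho}.

\begin{Lemma}[scalar generators as rational filters]${}$\\ \label{filters}
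Let $n\geq\ell$. The values of $\sigma$ taken by generators of $(X_t)$ with memory $n$ and $m=1$ are exactly the numbers $F(N/Q^*)$, where $N$ and $Q$ are real monic polynomials of degree $n$, and $Q$ is stable and divisible by $\Lambda$.
\end{Lemma}

\noindent
Proof: Given a generator, rescale $U_t$ and $Y_t$ by a common factor so that $U_t$ has variance one. This changes neither $\det\Gamma$ nor $\sigma$. Let $Q$ be the characteristic polynomial of $A$, so that $Q^*=\det({\bf 1}-zA)$. Then $Y_t=G(z)U_t$ and $X_t=\tilde h(z)U_t$, where
\[
G=E+zC({\bf 1}-zA)^{-1}B=\frac{N}{Q^*}\,,\qquad\tilde h=w^T({\bf 1}-zA)^{-1}B=\frac{R}{Q^*}\,,
\]
and $\deg R<n$. Schur's determinant formula gives
\[
N(z)=\det\begin{pmatrix}{\bf 1}-zA&B\\-zC&E\end{pmatrix}.
\]
This polynomial has degree $n$ and leading coefficient $(-1)^n\det\Gamma=\pm1$. After a possible change of sign of $Y_t$, it is monic.

Comparing spectral densities, we find $|\tilde h|=|h|$ on the circle. Thus $a:=h/\tilde h$ has modulus one almost everywhere, and its Fourier coefficients form a unit vector. Since $\tilde h$ is bounded and almost everywhere non-zero, there are real Laurent polynomials $P_i$ with $P_i\tilde h\to1$ in $L^2$. Then also $P_ih\to a$. Computing the limit law of $P_i(z)X_0$ in both representations shows that $U_0$ has the law of $\sum_ja_j\epsilon_{-j}$. By symmetry, $\epsilon$ has the law of a combination of the $U_j$ with a unit coefficient vector. Lemma~\ref{epi} yields
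\[
H(\epsilon)\geq H(U_0)=H(\epsilon)+F(a)\,.
\]
By Lemma~\ref{global}, $a$ has only one non-zero coefficient. So $U_0$ has the law of $\epsilon$ or of $-\epsilon$, and $\sigma=F(G)$. Furthermore $\tilde h=\pm z^\nu h$, where $\nu\geq0$ because $\tilde h$ is analytic at zero and $h_0=1$.

We now have $R\Phi=\pm z^\nu\Theta Q^*$. By coprimality, $Q^*=\Phi P$ and $R=\pm z^\nu\Theta P$ for a polynomial $P$. Its degree is at most $\min(n-p,n-1-q)=n-\ell$. Hence $Q=\Lambda\cdot z^{n-\ell}P(1/z)$ is divisible by $\Lambda$.

Conversely, let $N$ and $Q=\Lambda Q_1$ be given. Set
\[
U_t:=\epsilon_t\,,\quad V_t:=\frac{1}{Q^*(z)}\epsilon_t\,,\quad S_t:=(V_t,\dots,V_{t-n+1})\,,\quad Y_t:=N(z)V_t\,.
\]
As in the proof of Theorem~\ref{visible}, this is a generator, and it has $\sigma=F(N/Q^*)$. The variable $X_t=\Theta(z)Q_1^*(z)V_t$ is a linear function of $S_t$, because $q+n-\ell<n$. $\Box$

\begin{Theorem}[memory versus entropy production]${}$\\ \label{sharp}
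With $\gamma$ from Lemma~\ref{global}, we have for all $n\geq\ell$
\begin{equation}\label{finite}
\sigma_n^{(1)}\geq\frac{\gamma}{1+2\gamma}\,\min\Big(\delta_n,\frac1{n+1}\Big)\,.
\end{equation}
Moreover, $\sigma_n^{(1)}\to0$, and
\begin{equation}\label{main}
\lim_{n\to\infty}\frac{\sigma_n^{(1)}}{\delta_n}=\frac12\Big(\kappa-\frac1\kappa\Big)\,,
\end{equation}
where both sides are infinite if $\kappa=\infty$.
\end{Theorem}

\noindent
Proof: The idea is that $F(N/Q^*)$ is small only if $N/Q^*$ is close to a pure delay $\pm z^k$. The factor $\Lambda$ in $Q$ limits how close it can be.

{\it Step 1: the bound for finite $n$.} Let $G=N/Q^*=\sum_jg_jz^j$ be as in Lemma~\ref{filters}. Write $G=b+f$ with $b:=Q/Q^*$ and $f:=(N-Q)/Q^*$. Since $N$ and $Q$ are both monic, Lemma~\ref{allpass} shows that $f\in\cK_Q$. In particular, $f\perp b$. Choose $k$ such that $|g_k|$ is maximal, and set
\[
s:=\|f\|\,,\quad e:=\|G-g_kz^k\|\,,\quad\alpha:=\sum_{j<k}b_j^2\,,\quad\beta:=\sum_{j>k}b_j^2\,.
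\]
Then $\|G\|^2=1+s^2=g_k^2+e^2$. Put $x:=s/\|G\|$ and $y:=e/\|G\|$. Since $\log\|G\|=-\frac12\log(1-x^2)\geq x^2/2$, Lemma~\ref{global} gives
\begin{equation}\label{xy}
F(G)\geq x^2/2+\gamma y^2\,.
\end{equation}
The unit vector $b$ has distance $x$ from the line $\R G$, and the unit vector $G/\|G\|$ has distance $y$ from the line $\R z^k$. So $b$ has distance at most $x+y$ from $\R z^k$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{ab}
1-b_k^2=\alpha+\beta\leq(x+y)^2\leq(2+1/\gamma)\,F(G)\,.
\end{equation}
If $k>n$, the identity $\sum_jjb_j^2=n$ gives $1-b_k^2\geq1/(n+1)$. If $k\leq n$, we use $\cK_\Lambda\subset\cK_Q$ to get
\begin{equation}\label{beta}
\beta=\|\Pi_Qz^k\|^2\geq\|\Pi_\Lambda z^k\|^2=\delta_k\geq\delta_n\,.
\end{equation}
This proves (\ref{finite}).

{\it Step 2: the sharp lower bound.} It suffices to consider filters $G$, along a sequence $n\to\infty$, with $F(G)=O(\delta_n)$. By (\ref{xy}) and (\ref{ab}), the numbers $s^2,e^2,\alpha,\beta$ are all $O(\delta_n)$. Since $n\delta_n\to0$ by (\ref{rate}), eventually $k\leq n$, and (\ref{beta}) applies.

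We claim that $\alpha$ satisfies nearly the same bound as $\beta$. Define an operator on $\cK_\Lambda$ by $Zv:=\Pi_\Lambda(zv)$. Because $\Lambda\cH$ is invariant under multiplication by $z$, we have $\Pi_\Lambda(z^iv)=Z^i\Pi_\Lambda v$ for all $v\in\cH$. Hence $\Lambda(Z)=0$. The spectral radius of $Z$ is thus below one, and $C_\Lambda:=(\sum_{i\geq1}\|Z^i\|^2)^{1/2}$ is finite. From $\Pi_\Lambda b=0$ we obtain
\[
\Pi_\Lambda\sum_{j<k}b_jz^j=-\Big(b_k+\sum_{i\geq1}b_{k+i}Z^i\Big)\Pi_\Lambda z^k\,.
\]
Taking norms,
\begin{equation}\label{alpha}
\sqrt\alpha\geq\big(|b_k|-C_\Lambda\sqrt\beta\big)\sqrt{\delta_k}\geq(1-o(1))\sqrt{\delta_n}\,.
\end{equation}

The correction $f$ can compensate for $\beta$, but not for $\alpha$. Indeed, its $k$-th coefficient $f_k=\langle f,\Pi_Qz^k\rangle$ has modulus at most $s\sqrt\beta$, so
\begin{equation}\label{e}
e^2=1+s^2-(b_k+f_k)^2\geq\alpha+(\sqrt\beta-s)^2-s^2\beta\,.
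\end{equation}
Now $F(G)=\log|g_k|+H(\epsilon+\tau W)-H(\epsilon)$, with $\tau=e/|g_k|$ and $W$ as in Lemma~\ref{local}. Here $\log|g_k|=(s^2-e^2)/2+O(\delta_n^2)$. Fix $\kappa'\in(1,\kappa)$. Lemma~\ref{local} and (\ref{e}) give, for large $n$,
\begin{align*}
2F(G)&\geq s^2+(\kappa'-1)e^2-O(\delta_n^2)\\
&\geq(\kappa'-1)\alpha+s^2+(\kappa'-1)(\sqrt\beta-s)^2-O(\delta_n^2)\\
&\geq(\kappa'-1)(\alpha+\beta/\kappa')-O(\delta_n^2)\,.
\end{align*}
In the last line we minimized over $s$; the minimum is at $s=\sqrt\beta/\kappa'$. With (\ref{beta}) and (\ref{alpha}) we conclude that $\liminf2F(G)/\delta_n\geq\kappa'-1/\kappa'$. Let $\kappa'$ increase to $\kappa$.

{\it Step 3: generators that attain the bound.} Let $\cT_n$ truncate a power series to the terms of degree less than $n$. On the finite-dimensional space $\cK_\Lambda$, the operator $\Pi_\Lambda\cT_n$ tends to the identity. For large $n$ we can therefore define
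\[
R:=-\cT_n\big(\Pi_\Lambda\cT_n|_{\cK_\Lambda}\big)^{-1}\Pi_\Lambda z^n\,,\qquad Q:=z^n+R\,.
\]
Then $\Pi_\Lambda R=-\Pi_\Lambda z^n$ and $\|R\|^2=(1+o(1))\delta_n$. The polynomial $Q$ is monic of degree $n$ and lies in $\Lambda\cH$, so $\Lambda$ divides it. We have $Q^*=1+d$, where $d(z):=z^nR(1/z)$ vanishes at zero. On the closed disc, $|d|\leq\sqrt n\,\|R\|\to0$. Hence $Q$ is stable for large $n$.

Choose $N:=z^n+\zeta R$ with a fixed $\zeta\in[0,1]$. On the circle, $G=N/Q^*$ satisfies
\[
z^{-n}G-1=\frac{\zeta\bar d-d}{1+d}=\zeta\bar d-\frac{d}{1+d}-\zeta\,\frac{|d|^2}{1+d}\,.
\]
The functions $\bar d$ and $d/(1+d)$ have mean zero, and $d\perp\bar d$. It follows that
\[
g_n=1-(\zeta+o(1))\delta_n\,,\qquad\|G-g_nz^n\|^2=(1+\zeta^2+o(1))\delta_n\,.
\]
For finite $\kappa$, Lemma~\ref{local} yields
\begin{equation}\label{zeta}
F(G)=\Big(\frac\kappa2(1+\zeta^2)-\zeta+o(1)\Big)\delta_n\,.
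\end{equation}
The choice $\zeta=1/\kappa$ completes the proof of (\ref{main}).

It remains to show $\sigma_n^{(1)}\to0$ when $\kappa=\infty$. Take $\zeta=1$. Then $Y_t$ has variance one and converges in law to $\epsilon$ as $n\to\infty$. Lower semicontinuity of the relative entropy with respect to the standard Gaussian gives $\limsup H(Y_t)\leq H(\epsilon)$. $\Box$

\vspace{0.3cm}
Combining Theorems~\ref{general} and~\ref{sharp} with (\ref{rate}) determines the optimal exponent among all generators. If $\kappa$ is finite, then
\[
\lim_{n\to\infty}\sigma_n^{1/n}=\rho^2\,.
\]
For an $AR(1)$ process with finite $\kappa$, the results read
\[
c\,\frac{\phi^{2n}}{n^2}\leq\sigma_n\leq\sigma_n^{(1)}=\frac{1+o(1)}{2}\Big(\kappa-\frac1\kappa\Big)(1-\phi^2)\,\phi^{2n}\,.
\]
Laplace noise, for instance, has $\kappa=2$, so that $\sigma_n^{(1)}\sim\frac34(1-\phi^2)\phi^{2n}$.

\section{Interpretation}

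The generators of Step~3 are nearly delay lines. The system absorbs a noise value, keeps it for $n$ steps, and passes it almost unchanged to an outgoing particle. An exact delay would leave the outgoing particles independent. It is impossible because an autoregressive process never forgets a noise value completely, so the system must retain a trace of what it releases. For an $AR(p)$ process, Lemma~\ref{allpass} identifies $\cK_\Lambda$ with the span of $X_t,\dots,X_{t-p+1}$. Thus $\delta_n$ is the fraction of the variance of $\epsilon_{t-n}$ explained by linear regression on these values.

The factor $\kappa-1/\kappa$ is the price of this trace, and it vanishes exactly for Gaussian noise. Its reciprocal is familiar from the Cram\'er--Rao bound for independent component analysis \cite{Tichavsky}. The choice $\zeta=1$ in (\ref{zeta}) makes the outgoing particles uncorrelated and costs $(\kappa-1)\delta_n$ to leading order, which exceeds the optimum. The best generator accepts a small correlation in order to reduce the higher-order dependencies.

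Two conclusions about inference from data follow.

\begin{enumerate}
\item Inequality (\ref{old}) does not extend to systems with hidden variables. Its right hand side equals $\sigma_1>0$, whereas $\sigma_n\to0$ for the same observed process. Without a bound on the size of the system, the law of $(X_t)$ implies no positive lower bound on $\sigma$.

\item Unidirectional linearity still has a cost, which is paid in entropy or in memory. By Theorem~\ref{general}, no finite memory achieves $\sigma=0$. Reaching a level $\sigma\to0$ requires
\[
n\geq(1-o(1))\,\frac{\log(1/\sigma)}{2\log(1/\rho)}
\]
coordinates, however large the particles are. For finite $\kappa$, this many also suffice to leading order.
\end{enumerate}

These statements concern the multi-information used in \cite{Janzing}. If the particles are regarded as a reservoir, one usually adds the relative entropy between their outgoing and incoming distributions \cite{Esposito}. This term is non-negative, so our lower bounds remain valid for that definition. We do not claim the upper bounds for it.

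\section{Conclusions and discussion}

We have replaced a lower bound for a one-dimensional realization of an $AR(1)$ process by an optimization over all linear, volume-preserving generators of a non-Gaussian ARMA process. Janzing's bound is the exact value at memory one. For noise of finite Fisher information, the optimum decays with exponential rate $\rho^2$ per coordinate of memory. For scalar particles it factorizes asymptotically into $\frac12(\kappa-1/\kappa)$, which depends only on the noise, and $\delta_n$, which depends only on the coefficients.

Some questions remain open. For vector-valued particles, our upper and lower bounds differ by a polynomial factor in $n$, and we do not know whether such particles can improve on (\ref{main}). For infinite Fisher information, as with uniform noise, the lower bounds hold and $\sigma_n^{(1)}$ tends to zero more slowly than $\delta_n$, but we have not determined its order. Noise without a moment of order above two is not covered.

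\end{document}
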